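# Critical behaviour of the classical group matrix models at arbitrary couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Gross–Witten–Wadia model on $\mathrm{SO}(2N)$, $\mathrm{SO}(2N+1)$ and $\mathrm{Sp}(N)$ with finitely many real couplings. Kimura and Purkayastha found that its free energy is twice the unitary one in the ungapped phase and for one coupling, and argued that its critical fluctuations are the unitary ones. We show that the doubling holds in every phase and that the second statement must be replaced. At every boundary point of the ungapped phase we determine the leading singularity of the free energy and the scaling limit of the partition function. The limit is a product over the zeros of the eigenvalue density, in which zeros at $\pm1$ give group-dependent factors. We then compute the left tails of the scaling functions, including their constants. For the Tracy–Widom distribution of order $n$ the constant is $e^{\zeta'(-1)}n^{-1/12}\binom{2n}{n}^{1/(24n)}$. This answers a question of Cafasso, Claeys and Girotti and corrects the accompanying power. When a single gap opens at $\pm1$, our expansion is uniform from the critical window into the gapped phase.

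## 1 Introduction

The Gross–Witten–Wadia (GWW) model [1] is the basic example of a large $N$ phase transition, caused by the opening of a gap in the eigenvalue density. With several couplings the transition can be multicritical [2]. For $\mathrm U(N)$ it is then described by the higher-order Tracy–Widom distributions [3, 4, 5].

Kimura and Purkayastha [6] considered the analogous integrals
$$
\mathcal Z_{G}(\beta)=\int_{G}dX\,\exp\Big(N\sum_{j=1}^d\frac{\beta_j}{j}\operatorname{tr}X^j\Big),\qquad G=\mathrm{SO}(2N),\ \mathrm{SO}(2N+1),\ \mathrm{Sp}(N).
\tag{1.1}
$$
They obtained twice the unitary free energy in the ungapped phase, and in the gapped phase for $d=1$. From a character expansion they also concluded that the critical fluctuations coincide with those of $\mathrm U(N)$.

Other work on these groups covers special cases. Baik and Rains [7] proved the scaling limit for one coupling, and Myers and Periwal [8] studied double scaling limits formally. Betea [9] found related edge limits for signed symplectic and orthogonal Schur measures of Plancherel type. Our goal is to treat every critical point on the boundary of the ungapped phase rigorously, and to follow the partition function into the gapped phase down to its constant term.

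As in [6], the free energy is $\mathcal F_G=\lim N^{-2}\ln\mathcal Z_G$. We split the partition function into a *continuum* factor
$$
\mathcal Z^c_G=\exp\Big(N^2\sum_j\frac{\beta_j^2}{2j}\pm N\sum_j\frac{\beta_{2j}}{2j}\Big),
\tag{1.2}
$$
with $+$ for $\mathrm{SO}$ and $-$ for $\mathrm{Sp}$, and a *fluctuation* factor $\mathcal Z_G/\mathcal Z_G^c$.

### Summary

Section 2 recalls the unitary results and defines the scaling functions.

In Section 3 we extend the doubling of the free energy to all phases (Theorem 1), which is a short consequence of standard Coulomb gas theory. We then find the exponent and amplitude of the transition at every critical point (Theorem 2).

Section 4 contains the main results. Theorem 3 gives the scaling limit at every critical point. Theorem 5 gives the tails of the scaling functions with their constants, which is new for the unitary model as well. Theorem 6 gives the uniform expansion when a single gap opens at $\pm1$. We do not treat transitions between two gapped phases. The appendices contain the supporting identities and the Riemann–Hilbert analysis.

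## 2 Review of the $\mathrm U(N)$ model

The unitary model has weight $\exp\big(N\sum_j\frac{\beta_j}{2j}\operatorname{tr}(U^j+U^{-j})\big)$. Put
$$
\varrho_\beta(\theta)=1+\sum_j\beta_j\cos j\theta .
$$
The ungapped phase is the compact convex set of couplings for which $\varrho_\beta\ge0$. There the eigenvalue density is $\varrho_\beta/2\pi$.

We call a boundary point $\beta^*$ of this set *critical*. The function $\varrho^*=\varrho_{\beta^*}$ then has a finite, nonempty set $\mathcal N\subset(-\pi,\pi]$ of zeros, and
$$
\varrho^*(\theta)\sim c_z(\theta-z)^{2n_z},\qquad c_z>0,\quad z\in\mathcal N .
\tag{2.1}
$$

### 2.1 Scaling functions

Let $\gamma$ be a contour in the upper half-plane, at positive distance from $\mathbb R$, with an integrable weight $w$. Define a trace class operator on $L^2(0,\infty)$ and its determinants by
$$
A(x,y)=\frac1{2\pi}\int_\gamma w(k)e^{ik(x+y)}dk,\qquad D=\det(1-AA^*),\qquad D_\pm=\det(1\pm A).
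$$
We have $A=B^TB$ with $B(k,x)=\sqrt{w(k)/2\pi}\,e^{ikx}$. Hence $D_\pm=\det(1\pm L)$, where $L=BB^T$ has kernel
$$
L(k,l)=\frac{i}{2\pi}\frac{\sqrt{w(k)}\sqrt{w(l)}}{k+l},\qquad k,l\in\gamma .
\tag{2.2}
$$
We call $(\gamma,w)$ *symmetric* if $k\mapsto-\bar k$ maps $\gamma$ to itself with reversed orientation and $w(-\bar k)=\overline{w(k)}$. Then $A$ is self-adjoint and $D=D_+D_-$.

Let $P$ be a real polynomial of odd degree at least 3 with positive leading coefficient. We write $A[P]$, $D[P]$, $D_\pm[P]$ for the case $w=e^{iP}$, with $\gamma$ running from $e^{i(\pi-\alpha)}\infty$ to $e^{i\alpha}\infty$ and $0<\alpha<\pi/\deg P$.

The operator $A[P]$ is the compression of a unitary operator on $L^2(\mathbb R)$. If it preserved the norm of some $\varphi\neq0$, the entire function $x\mapsto\int_0^\infty A(x,y)\varphi(y)dy$ would vanish for $x<0$, hence everywhere, which is absurd. So $\|A[P]\|<1$. Thus $D[P]>0$, and $D_\pm[P]>0$ for odd $P$.

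With $P_{n,s}=k^{2n+1}/(2n+1)+sk$, set
$$
F^{(n)}(s)=D[P_{n,s}],\qquad F^{(n)}_\pm(s)=D_\pm[P_{n,s}].
$$
The function $F^{(n)}$ is the Tracy–Widom distribution of order $n$, denoted $F_{2n}$ in [6]. The function $F^{(1)}_-$ is the GOE Tracy–Widom distribution [10].

### 2.2 Known results

For a single zero, convergence of the unitary fluctuation factor to $F^{(n)}$ is proved in [4]. There the exponent $2+1/n$ of the free energy is inferred heuristically. Walsh [11] obtained integer powers of $F^{(n)}$ when there are several zeros.

Deift, Its and Krasovsky [12] proved that, as $s\to-\infty$,
$$
\ln F^{(1)}(s)=-\frac{|s|^3}{12}-\frac18\ln|s|+\frac{\ln2}{24}+\zeta'(-1)+O(|s|^{-3/2}).
\tag{2.3}
$$
The constants for $F_\pm^{(1)}$ follow from [13]. For $n>1$, Cafasso, Claeys and Girotti [14] derived the tail of $F^{(n)}$ up to an undetermined constant. Dai, Long, Xu, Yao and Zhang [15] solved the constant problem for a different family, attached to the Painlevé I hierarchy, and listed the present one for future work.

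## 3 Coulomb gas formalism for the SO and Sp models

### 3.1 Free energy in all phases

For a probability measure $\nu$ on the circle, write $\hat\nu_j=\int e^{-ij\theta}d\nu$. Set $\beta_j=0$ for $j>d$.

**Theorem 1.** *For all real couplings and each of the three groups,*
$$
\mathcal F_G=2\mathcal F_{\mathrm U}=\sum_j\frac{\beta_j^2}{2j}-2\mathcal E(\beta),\qquad
\mathcal E(\beta)=\min_\nu\sum_{j\ge1}\frac1j\Big|\hat\nu_j-\frac{\beta_j}2\Big|^2 .
\tag{3.1}
$$

*Proof.* Consider $N$ points on the circle, or on an interval with a fixed Jacobi weight, with weight $\prod_{i<j}|x_i-x_j|^2\prod_ie^{NV(x_i)}$ and $V$ continuous. Then $N^{-2}$ times the logarithm of the partition function tends to $\max_\nu\big(\iint\ln|x-y|\,d\nu\,d\nu+\int V d\nu\big)$ [16].

For $\mathrm U(N)$ the functional is $\sum_j(\beta_j\operatorname{Re}\hat\nu_j-|\hat\nu_j|^2)/j$. It is concave and reflection invariant, so it is maximized by an even measure.

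For $G$, the Weyl formula gives an ensemble of this kind in $x=2\cos\theta$. Since
$$
\ln|2\cos\theta-2\cos\theta'|=-2\sum_{j\geq1}\frac{\cos j\theta\cos j\theta'}{j},
$$
its functional is twice the unitary one restricted to even measures. Both maxima vanish at $\beta=0$, so the normalizations do not contribute. Completing the square gives (3.1). ∎

Since $\mathcal E>0$ outside the ungapped phase, the fluctuation free energy of $G$ is *twice* the unitary one. The equality of the two asserted in [6, Sec. 4] therefore fails. That argument truncates the orthogonal and symplectic Cauchy sums to partitions with at most $N$ rows. However, the universal characters of longer partitions need not vanish on $G$, and they contribute when the auxiliary matrix has more than $N$ nonzero eigenvalues.

### 3.2 Order of the transition

We first describe a single gap, rescaled to $[-1,1]$. Let $r=(k^2-1)^{1/2}\sim k$, cut along $[-1,1]$. Call a function $p$ *admissible* if it is odd, analytic on $|k|\le4$, real on the real axis, and satisfies
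$$
\int_{-1}^1\frac{p'(k)\,dk}{\sqrt{1-k^2}}=0 .
$$
To such a $p$ we attach the following functions, all linear in $p$:
$$
h(k)=\frac1{2\pi i}\oint_{|l|=4}\frac{p(l)\,dl}{r(l)^3(l-k)},\qquad g=r^3h,\qquad q=g-p,\qquad f=(1-k^2)^{3/2}h\,\mathbf 1_{[-1,1]} .
$$
Let $\Lambda$ be the Fourier multiplier by the absolute value of the frequency, on the line or on the circle. Appendix A shows that
$$
q(k)=\frac1\pi\int_{-1}^1\frac{f(x)\,dx}{k-x},\qquad p'+\Lambda f=\begin{cases}0,&|k|<1,\\ g',&|k|>1,\end{cases}
\tag{3.2}
$$
the second identity holding for real $k$. We put
$$
E[p]=\frac1{4\pi}\int f\Lambda f=-\frac1{4\pi}\int_{-1}^1 fp' .
$$

The basic example is $p_n=k^{2n+1}/(2n+1)-\omega_nk$, with $\omega_n=4^{-n}\binom{2n}n$. By Appendix A, $h_n>0$ on $[-1,1]$, $g_n'>0$ on the rest of $\mathbb R$, and
$$
h_n(0)=\frac{2n\,\omega_n}{2n+1},\qquad h_n(1)=\frac{2n\,\omega_n}3,\qquad E[p_n]=\frac{n^2\omega_n^2}{4(n+1)(2n+1)} .
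\tag{3.3}
$$

**Theorem 2.** *Let $\beta^*$ be any critical point and $n=\max_z n_z$. As $t\downarrow1$,*
$$
\mathcal E(t\beta^*)\sim\frac{n^2}{(n+1)(2n+1)}\sum_{z\in\mathcal N:\,n_z=n}\Big[\binom{2n}nc_z\Big]^{-1/n}(t-1)^{2+1/n}.
$$

*Proof.* Put $\varepsilon=1-1/t$ and $\varrho=\varrho_{t\beta^*}=t(\varrho^*-\varepsilon)$. For $\varphi$ on the circle let
$$
Q(\varphi)=\sum_{j\ge1}j|\hat\varphi_j|^2=\frac1{4\pi}\int\varphi\Lambda\varphi .
$$
We use two bounds:
$$
\mathcal E\le Q(\varphi)\quad\text{if }\varrho+\Lambda\varphi\ge0,\qquad\qquad
\mathcal E\ge-\frac1{2\pi}\int\varphi\varrho-Q(\varphi)\quad\text{if }\varphi\ge0 .
\tag{3.4}
$$
For the first, take $d\nu=(\varrho+\Lambda\varphi)d\theta/2\pi$. For the second, sum the inequality $|x|^2/j\ge2\operatorname{Re}(x\overline{\hat\varphi_j})-j|\hat\varphi_j|^2$ with $x=\hat\nu_j-t\beta^*_j/2$, and use $\int\varphi\,d\nu\ge0$.

Fix $\eta\in[0,\frac12]$. Define $a_z$, $\lambda_z$ and $\varphi$ by
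$$
(1-\eta)c_z\omega_{n_z}a_z^{2n_z}=(1+\eta)\varepsilon,\qquad \lambda_z=t(1-\eta)c_za_z^{2n_z+1},\qquad \varphi(\theta)=\sum_{z\in\mathcal N}\lambda_zf_{n_z}\Big(\frac{\theta-z}{a_z}\Big).
$$
By Poisson summation, $\Lambda\varphi$ is the periodization of the corresponding function on the line. Since $\Lambda f_n=O(k^{-2})$, each summand contributes $O(\varepsilon a_z^2)=o(\varepsilon)$ at a fixed distance from its centre. So (3.2) gives, in a fixed neighbourhood of $z$,
$$
\Lambda\varphi\ge t\big[(1+\eta)\varepsilon-(1-\eta)c_z(\theta-z)^{2n_z}\big]+o(\varepsilon),
\tag{3.5}
$$
with equality on the support of $\varphi$. Also $\varepsilon\int\varphi\asymp\sum_z\lambda_z^2$, and hence $Q(\varphi)\sim\sum_z\lambda_z^2E[p_{n_z}]$.

Suppose $\eta>0$ and $\varepsilon$ is small. Then $\varrho+\Lambda\varphi\ge0$ near each zero by (2.1) and (3.5), and elsewhere because $\varrho^*$ is bounded below. The first bound in (3.4) applies.

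Suppose $\eta=0$. Then $\varrho=-\Lambda\varphi+o(\varepsilon)$ on the support of $\varphi$, so the second bound gives $\mathcal E\ge(1+o(1))Q(\varphi)$.

Let $\eta\downarrow0$ in the upper bound and insert (3.3). Zeros with $n_z<n$ contribute higher powers of $\varepsilon$. ∎

For one coupling, $n=1$ and $c_\pi=\frac12$. This gives $\mathcal E\sim(t-1)^3/6$, in agreement with the exact GWW free energy.

## 4 Fredholm determinant formulation

Let $\phi_j$ be the Fourier coefficients of $\exp\big(2N\sum_j\frac{\beta_j}j\cos j\theta\big)$. The three integrals (1.1) equal, respectively [7],
$$
\tfrac12\det(\phi_{j-l}+\phi_{j+l}),\qquad e^{N\sum_j\beta_j/j}\det(\phi_{j-l}-\phi_{j+l+1}),\qquad\det(\phi_{j-l}-\phi_{j+l+2}),
$$
with $0\le j,l<N$. The exact identities of Basor and Ehrhardt [17, Props. 3.3 and 4.1, cases IV, II, III] then read
$$
\frac{\mathcal Z_G}{\mathcal Z_G^c}=\det(1+\chi_0H),\qquad H_{jl}=\frac1{2\pi}\int_{-\pi}^\pi e^{i\Phi(\theta)+i(j+l+1)\theta}d\theta\quad(j,l\ge0),
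\tag{4.1}
$$
where $\Phi(\theta)=m\theta+2N\sum_j\frac{\beta_j}j\sin j\theta$. The table gives $m$, $\chi_0$ and $\chi_\pi:=(-1)^{m+1}\chi_0$.

| $G$ | $m$ | $\chi_0$ | $\chi_\pi$ |
|---|---|---|---|
| $\mathrm{SO}(2N)$ | $2N-1$ | $+$ | $+$ |
| $\mathrm{SO}(2N+1)$ | $2N$ | $-$ | $+$ |
| $\mathrm{Sp}(N)$ | $2N+1$ | $-$ | $-$ |

Move the integration in (4.1) to one period $\mathcal C$ of a contour in the upper half-plane. Then $H=\frac1{2\pi}\int_{\mathcal C}e^{i\Phi}v_\theta v_\theta^T\,d\theta$ with $v_\theta=(e^{i(j+1/2)\theta})_{j\ge0}$. Therefore
$$
\frac{\mathcal Z_G}{\mathcal Z_G^c}=\sum_{\ell\ge0}\frac{\chi_0^\ell}{\ell!}\int_{\mathcal C^\ell}\det\Big[\frac{i}{2\sin\frac{\theta_a+\theta_b}2}\Big]_{a,b=1}^\ell\ \prod_{a=1}^\ell\frac{e^{i\Phi(\theta_a)}d\theta_a}{2\pi}.
\tag{4.2}
$$
The matrix entries are $v_{\theta_a}^Tv_{\theta_b}$. By the Cauchy–Binet formula and Hadamard's inequality, the determinant has modulus at most $\prod_a\|v_{\theta_a}\|^2=\prod_a(2\sinh\operatorname{Im}\theta_a)^{-1}$.

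Given a critical point, let $\alpha=1/(4\max_z n_z)$. By (2.1) there is $y_1>0$ such that
$$
\operatorname{Re}\varrho^*(x+iy)>0\quad\text{for }x\notin\mathcal N,\quad0\le y\le\min\{y_1,\,2\alpha\operatorname{dist}(x,\mathcal N)\},
\tag{4.3}
$$
where distances are taken modulo $2\pi$. Indeed, near a zero the argument of $\varrho^*$ in this region has modulus at most $1+o(1)<\pi/2$.

### 4.1 The critical window

**Theorem 3.** *Let $\beta^*$ be any critical point, and put $\delta_z=(2Nc_z)^{-1/(2n_z+1)}$. Let $\beta=\beta(N)\to\beta^*$ in such a way that the finite limits*
$$
\tau_{z,j}=\lim_{N\to\infty}\frac{2N\delta_z^{j+1}}{(j+1)!}\,\varrho_\beta^{(j)}(z),\qquad z\in\mathcal N,\quad0\le j<2n_z,
$$
*exist. Put $P_z(k)=k^{2n_z+1}/(2n_z+1)+\sum_j\tau_{z,j}k^{j+1}$. Then*
$$
\lim_{N\to\infty}\frac{\mathcal Z_G}{\mathcal Z_G^c}=\prod_{z\in\mathcal N\cap\{0,\pi\}}D_{\chi_z}[P_z]\ \prod_{z\in\mathcal N\cap(0,\pi)}D[P_z].
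\tag{4.4}
$$

*Proof.* For a small fixed $y_0$, let $\mathcal C$ be the graph of
$$
y(x)=\min\Big\{y_0,\ \min_{z\in\mathcal N}\big(\delta_z+\operatorname{dist}(x,z)\tan\alpha\big)\Big\}.
$$
We have $\Phi'=2N\varrho_\beta+m-2N$. On the horizontal parts of $\mathcal C$, (4.3) gives
$$
\operatorname{Im}\Phi=2N\Big(\int_0^{y_0}\operatorname{Re}\varrho^*(x+iy)\,dy+o(1)\Big)\ge c'N
$$
for some $c'>0$. These parts are negligible in (4.2).

Near a zero $z$ write $\theta=z+\delta_zk$. Then $k$ lies on the fixed contour $\operatorname{Im}k=1+|\operatorname{Re}k|\tan\alpha$, and $\delta_z|k|=O(y_0)$. Taylor's formula gives
$$
\Phi(z+\delta_zk)-\Phi(z)=P_z(k)+o(1)|k|^{2n_z+1}+O(\delta_z|k|^{2n_z+2}).
$$
For small $y_0$ it follows that $|e^{i\Phi}|\le Ce^{-c'|k|^{2n_z+1}}$. Since $\delta_z/\sinh\operatorname{Im}\theta\le1$, dominated convergence applies to the whole series (4.2). We may pass to a subsequence along which the phases $e^{i\Phi(z)}$ converge.

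After rescaling, the matrix entry between points near $z$ and $z'$ is
$$
\frac{i\sqrt{\delta_z\delta_{z'}}}{2\sin\frac12(z+z'+\delta_zk+\delta_{z'}k')}.
$$
It tends to $i/(k+k')$ if $z'=-z$, to $-i/(k+k')$ if $z=z'=\pi$, and to zero otherwise. The limit of (4.2) is therefore the determinant of a block diagonal operator.

Since $e^{i\Phi(0)}=1$ and $e^{i\Phi(\pi)}=(-1)^m$, the blocks at $0$ and $\pi$ give $D_{\chi_z}[P_z]$ by (2.2). A pair $\pm z$ gives an off-diagonal block with determinant
$$
\det\big(1-e^{i\Phi(z)+i\Phi(-z)}A[P_z]A[P_{-z}]\big).
$$
As $\Phi$ is odd, the phases cancel and $P_{-z}(k)=-P_z(-k)$. Thus $A[P_{-z}]=A[P_z]^*$, and the block gives $D[P_z]$. The result does not depend on the subsequence. ∎

For example, let $n=\max_z n_z$ and $\beta=t\beta^*$ with $t=1-s(2N)^{-2n/(2n+1)}$.

- A zero of maximal order at $0$ or $\pi$ contributes $F^{(n)}_{\chi_z}(c_z^{-1/(2n+1)}s)$.
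- An interior pair of maximal order contributes $F^{(n)}(c_z^{-1/(2n+1)}s)$.
- A zero of lower order contributes the corresponding function of order $n_z$, evaluated at $s=0$.

So the higher-order Tracy–Widom distribution arises here from interior zeros only. If both $0$ and $\pi$ are zeros, the three groups have three different limits.

For $\mathrm U(2N)$ the fluctuation factor is $\det(1+H)\det(1-H)$ with $m=2N$ [18]. The same proof gives the limit $\prod_{z\in\mathcal N}D[P_z]$, which extends [4, 11] to zeros of unequal orders.

### 4.2 Tails of the scaling functions

The remaining results rest on one estimate, proved in Appendix B. Fix $n$ and let $\alpha=1/(4n)$. Put $k_+=1+e^{i\alpha}$ and $k_-=-\bar k_+$, and let $\gamma_0$ be the segment from $k_-$ to $k_+$.

**Proposition 4.** *There is $\eta=\eta(n)>0$ with the following property. Let $p$ be admissible with $|p-p_n|\le\eta$ on $|k|\le4$. Let $(\gamma,w)$ be symmetric, with $\gamma=\gamma_0\cup\gamma_1$ and $\gamma_1\subset\{\operatorname{Im}k\ge\sin\alpha\}$. Suppose that*
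$$
w=e^{i\lambda p}\ \text{ on }\gamma_0,\qquad\int_{\gamma_1}|we^{i\lambda q}|\,|dk|\le C_0/\lambda .
\tag{4.5}
$$
*Then, as $\lambda\to\infty$,*
$$
\ln D=-\lambda^2E[p]-\frac1{12}\ln\frac{3\lambda h(1)}4+\zeta'(-1)+O(\lambda^{-1}),
\tag{4.6}
$$
$$
D_+/D_-=\sqrt2\,e^{\lambda h(0)/2}\big(1+O(\lambda^{-1})\big).
\tag{4.7}
$$
*The implied constants depend only on $n$ and $C_0$.*

**Theorem 5.** *Let $n\ge1$ and $\mu=n\binom{2n}n^{-1/(2n)}|s|^{1+1/(2n)}$. As $s\to-\infty$,*
$$
\ln F^{(n)}(s)=-\frac{\mu^2}{(n+1)(2n+1)}-\frac1{12}\ln\mu+\zeta'(-1)+O(\mu^{-1}),
$$
$$
\ln F^{(n)}_\pm(s)=-\frac{\mu^2}{2(n+1)(2n+1)}\pm\frac{\mu}{2n+1}-\frac1{24}\ln\mu+\frac{\zeta'(-1)}2\pm\frac{\ln2}4+O(\mu^{-1}).
$$
*In particular, the factor multiplying the leading exponential in $F^{(n)}(s)$ is asymptotic to*
$$
e^{\zeta'(-1)}\,n^{-1/12}\binom{2n}n^{1/(24n)}|s|^{-(2n+1)/(24n)} .
$$

*Proof.* Define $a$ by $\omega_na^{2n}=|s|$ and put $\lambda=a^{2n+1}$. Then $P_{n,s}(ak)=\lambda p_n(k)$, and the determinants are invariant under this rescaling.

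Take for $\gamma_1$ the ray $\{1+xe^{i\alpha}:x\ge1\}$ and its mirror image. There $|we^{i\lambda q}|=e^{-\lambda\operatorname{Im}g_n}$, so (4.5) follows from (A.2). Now insert (3.3) into Proposition 4 and note that $\mu=n\omega_n\lambda/2$. The functions $F_\pm^{(n)}$ are positive, so their product and ratio determine them. ∎

The proof also covers $P=P_{n,s}$ plus a fixed odd polynomial of lower degree, which is the general case of [14]. Choose $a$ so that $p(k)=a^{-2n-1}P(ak)$ is admissible. The coefficients of $p-p_n$ are then $O(a^{-2})$, so (4.6) and (4.7) hold with $\lambda=a^{2n+1}$.

For $n=1$, Theorem 5 agrees with [12, 13]. For $n>1$, the arXiv version of [14] states the power $|s|^{-1/2}$, which has to be replaced by $|s|^{-(2n+1)/(24n)}$.

The differential equation established in [14] gives a formal check of this correction. For $n=2$ and $x=-s$, one has $-(\ln F^{(2)})''=y^2$, where
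$$
y''''-10yy'^2-10y^2y''+6y^5=xy .
$$
Expanding about $y=(x/6)^{1/4}$ gives $y^2=(x/6)^{1/2}-\frac5{48}x^{-2}+\dots$. This matches our exponent $-5/48$.

### 4.3 From the critical window into the gapped phase

Suppose that $\varrho^*$ has a single zero $z$, necessarily $0$ or $\pi$, and write $n=n_z$, $c=c_z$. Let $\beta=t\beta^*$ and $\varepsilon=1-m/(2Nt)$, and define
$$
p(k)=\frac1{c(2a)^{2n+1}}\int_0^{2\arctan ak}\big(\varrho^*(z+x)-\varepsilon\big)dx,\qquad\lambda=2Ntc(2a)^{2n+1}.
\tag{4.8}
$$

**Theorem 6.** *There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, a unique small $a>0$ makes $p$ admissible. Then $\lambda\asymp N\varepsilon^{1+1/(2n)}$, and as $\lambda\to\infty$, uniformly in $N$ and $\varepsilon$,*
$$
\ln\frac{\mathcal Z_G}{\mathcal Z_G^c}=-\frac{\lambda^2}2E[p]+\frac{\chi_z}4\big(\lambda h(0)+\ln2\big)-\frac1{24}\ln\frac{3\lambda h(1)}4+\frac{\zeta'(-1)}2+O(\lambda^{-1}).
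$$

*Proof.* Admissibility says that $\varepsilon$ is the average of $\varrho^*(z+2\arctan ak)$ over $[-1,1]$ with weight $(1+a^2k^2)^{-1}(1-k^2)^{-1/2}$. This average is analytic in $a$ and equals $c\,\omega_n(2a)^{2n}(1+O(a^2))$, which determines $a$. It follows that
$$
p-p_n=O\big(a^2(1+|k|)^{2n+3}\big)\quad\text{for }|ak|\le\tfrac12 ,
\tag{4.9}
$$
and that $q-q_n=O(a^2)$ uniformly off $[-1,1]$.

Substitute $\theta=z+2\arctan ak$ in (4.2). Since $\Phi'=2Nt(\varrho^*-\varepsilon)$, we have $\Phi(\theta)-\Phi(z)=\lambda p(k)$. Moreover
$$
\sin\frac{\theta+\theta'}2=\frac{a(k+k')\cos z}{\sqrt{(1+a^2k^2)(1+a^2k'^2)}},\qquad d\theta=\frac{2a\,dk}{1+a^2k^2}.
$$
By (2.2), the series (4.2) is therefore exactly $D_{\chi_z}$ for the weight $w=e^{i\Phi(\theta)-i\Phi(z)}$ on a loop around $k=i/a$.

Build this loop from $\gamma_0$ and the two rays used in Theorem 5. Stop the rays where $\operatorname{Im}\theta$ first reaches a small fixed value $y_0$, and close the loop along $\operatorname{Im}\theta=y_0$.

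On the rays, $|ak|=O(y_0)$. So (4.9) and (A.2) give $\operatorname{Im}(p+q)\ge c'|k|^{2n+1}$.

On the closing arc, $\operatorname{Im}k\ge a^{-1}\tanh(y_0/2)$, the length is $O(1/a)$, and $q$ is bounded. For small $\varepsilon_0$, (4.3) gives $\operatorname{Im}\Phi\ge c'Nt\asymp\lambda a^{-2n-1}$ there.

Hence (4.5) holds uniformly. Proposition 4 and the positivity of $\mathcal Z_G$ complete the proof. ∎

At fixed regular couplings, expansions of this type are given by Charlier and Gharakhloo [19]. Theorem 6 remains valid as the gap closes, up to the window of Theorem 3. For one coupling, (4.8) gives $\varepsilon=a^2/(1+a^2)$ and $3\lambda h(1)/4=m\varepsilon^{3/2}$. This reproduces half of the known genus one term of the unitary GWW model.

## Appendix A: Mathematical identities

### Admissible functions

The Laurent series of $p/r^3$ in $1<|k|\le4$ is even, and $h$ is its regular part. Its coefficient of $k^{-2}$ is
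$$
\frac1{2\pi i}\oint\frac{kp}{r^3}\,dk=\frac1{2\pi i}\oint\frac{p'}r\,dk=0
$$
by admissibility. So $q$ extends analytically to $\mathbb C\setminus[-1,1]$ and is $O(1/k)$ at infinity.

On the cut, the boundary values are $g_\pm=\mp if$. Hence $q_+-q_-=-2if$, which gives the first formula in (3.2). On the real axis $\operatorname{Re}q_+$ is the Hilbert transform of $f$, so $\operatorname{Re}q_+'=\Lambda f$. This gives the second formula.

### The functions $p_n$

Admissibility follows from $\int_{-1}^1k^{2n}(1-k^2)^{-1/2}dk=\pi\omega_n$. The functions $h_n$ and $g_n'/r$ are the polynomial parts of $p_n/r^3$ and $p_n'/r$. Expanding $k=r(1+r^{-2})^{1/2}$ and $1/r=\sum_j\omega_jk^{-2j-1}$ gives
$$
g_n=\frac1{2n+1}\sum_{j=1}^n\binom{n+\frac12}{n-j}r^{2j+1},\qquad g_n'=r\sum_{j=0}^{n-1}\omega_jk^{2n-1-2j}.
\tag{A.1}
$$
The second formula shows that $g_n'>0$ for real $|k|>1$. It also shows that $f_n$ strictly decreases on $[0,1]$, so $f_n>0$ on $(-1,1)$.

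The first formula gives the values of $h_n$ in (3.3), by the identities
$$
\binom{n+\frac12}n=(2n+1)\omega_n,\qquad\sum_{j=0}^n(-1)^j\binom{n+\frac12}{n-j}=\omega_n .
$$
On the ray $k=1+xe^{i\alpha}$, $x>0$, with $0<\alpha\le1/(4n)$, we have $\arg r\in(\alpha/2,\alpha)$. Every term of $g_n$ therefore has positive imaginary part, and
$$
\operatorname{Im}g_n\ge c'\big(|r|^3+|r|^{2n+1}\big).
\tag{A.2}
$$
The same bound holds on the mirror ray.

Finally write $q_n=\sum_jb_jk^{-j}$. By (3.2), $E[p_n]=\frac14(\omega_nb_1-b_{2n+1})$. Expanding $g_n'$ at infinity gives
$$
b_1=\omega_{n+1}-\frac{\omega_n}2=\frac{n\omega_n}{2n+2}.
$$
Since $g_n'^2$ is a polynomial, the coefficient of $k^{-2}$ in $p_n'q_n'$ vanishes. This says $(2n+1)b_{2n+1}=\omega_nb_1$, which gives the last formula in (3.3).

## Appendix B: Proof of Proposition 4

We use the theory of integrable operators [20] and nonlinear steepest descent [21]. The constant is fixed by deforming to a solved case, a device also used in [15, 19]. Here the deformation is
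$$
p^u=(1-u)p_1+up,\qquad0\le u\le1,
$$
which keeps the endpoints of the gap fixed.

Choose $\eta$ small. By (A.2) and linearity, uniformly in $u$, we then have $h\ge c'$ on $[-1,1]$ and $\operatorname{Im}g\ge c'|r|^3$ on the segments $[\pm1,k_\pm]$. All estimates below hold uniformly for the family $p^u$, and we omit $u$ from the notation. A dot denotes $\partial_u$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

### Integrable operator

Extend $w$ and $\sqrt w$ evenly to $\bar\gamma=-\gamma$, oriented as the conjugate of $\gamma$. Let $K(k,l)=\mathbf f(k)^T\mathbf g(l)/(k-l)$ on $\gamma\cup\bar\gamma$, where
$$
(\mathbf f,\mathbf g)=\sqrt w\,\Big(\frac{e_1}{2\pi i},-e_2\Big)\ \text{ on }\gamma,\qquad
(\mathbf f,\mathbf g)=\sqrt w\,\Big(\frac{e_2}{2\pi i},e_1\Big)\ \text{ on }\bar\gamma .
$$
The operator $K$ acts as $-L$ on even functions and as $L$ on odd ones. Hence $\det(1-K)=D_+D_-=D$.

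Let $K^0$, $D^0$, $D^0_\pm$ refer to the contour $\gamma_0$ alone. Consider the problem $Y_+=Y_-J$, $Y(\infty)=I$, where $J=I-2\pi i\,\mathbf f\mathbf g^T$, that is,
$$
J=\begin{pmatrix}1&e^{i\lambda p}\\0&1\end{pmatrix}\ \text{ on }\gamma_0,\qquad J=\begin{pmatrix}1&0\\-e^{-i\lambda p}&1\end{pmatrix}\ \text{ on }\bar\gamma_0 .
$$
By [20], it is solvable if and only if $1-K^0$ is invertible. In that case $K^0(1-K^0)^{-1}$ has kernel
$$
\mathcal R(k,l)=\frac{(Y\mathbf f)(k)^T\,(Y^{-T}\mathbf g)(l)}{k-l}.
\tag{B.1}
$$
For $k,l\in\gamma_1\cup\bar\gamma_1$, the same formula gives the kernel of $\tilde K$ in the Schur complement factorization $D=D^0\det(1-\tilde K)$.

### Two exact identities

Put $W=(Y^{-1}Y')_{11}$ and $\kappa=\operatorname{sgn}\operatorname{Im}k$. From the jump relation and $\mathcal R(k,k)=\mathbf g^TY^{-1}Y'\mathbf f$ we obtain
$$
W_+-W_-=2\pi i\,\kappa\,\mathcal R(k,k).
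$$
Also $\dot K^0=\frac{i\lambda}2(\kappa\dot pK^0+K^0\kappa\dot p)$. Since $W$ has at most logarithmic singularities at the endpoints,
$$
\partial_u\ln D^0=-i\lambda\int_{\gamma_0\cup\bar\gamma_0}\kappa\dot p\,\mathcal R(k,k)\,dk=\frac\lambda{2\pi}\oint_{|k|=3}\dot p\,W\,dk .
\tag{B.2}
$$

The second identity follows ideas of [10, 22]. Let $y=Y_{11}-Y_{21}$. The symmetry $Y(-k)=\sigma_1Y(k)\sigma_1$ and the jump on $\gamma_0$ give
$$
y(k)=1+\int_{\gamma_0}\hat L(k,l)y(l)\,dl,\qquad\hat L(k,l)=\frac{i\,w(l)}{2\pi(k+l)} .
$$
Here $\hat L$ is conjugate to $L$. By the formula for a rank one perturbation, $y(0)\det(1-\hat L)$ is the determinant of the identity plus the kernel
$$
\hat L(0,l)-\hat L(k,l)=\frac kl\,\hat L(k,l),
$$
which is again conjugate to $L$. Thus
$$
D_+^0/D_-^0=Y_{11}(0)-Y_{21}(0).
\tag{B.3}
$$

### Steepest descent

Deform $\gamma_0$ to the polygonal path $k_-\to-1\to1\to k_+$, and $\bar\gamma_0$ to its conjugate. This does not change the first column of $Y$ in the upper half-plane, or the second column in the lower one. The matrix $T=Ye^{-i\lambda q\sigma_3/2}$ has jumps
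$$
\begin{pmatrix}1&e^{i\lambda g}\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-e^{-i\lambda g}&1\end{pmatrix},\qquad\begin{pmatrix}e^{-\lambda f}&1\\-1&0\end{pmatrix}
$$
on the upper segments, the lower segments and $(-1,1)$, respectively. The outer parametrix is
$$
M=\Big(\frac{k-1}{k+1}\Big)^{\sigma_2/4},\qquad M^2=\frac{k-\sigma_2}r,\qquad M\sigma_3M^{-1}=\frac{k\sigma_3-i\sigma_1}r .
$$

In a small fixed disc around $1$, of radius less than $\frac14\sin\alpha$, use the conformal coordinate $\xi=(3\lambda g/4)^{2/3}$. Set
$$
u_1=e^{-i\pi/3}\mathrm{Ai}(e^{-i\pi/3}\xi),\qquad u_2=e^{i\pi/3}\mathrm{Ai}(e^{i\pi/3}\xi),\qquad u_0=u_1+u_2=\mathrm{Ai}(-\xi).
$$
Let $\Psi$ have first row $(u_1,u_2)$ between the two segments, $(u_1,u_0)$ above them and $(u_0,u_2)$ below them. Its second row is the $\xi$-derivative of the first. Then $\Psi e^{-i\lambda g\sigma_3/2}$ has the same jumps as $T$.

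With $\Omega=e^{-i\pi/4}(I+i\sigma_1)$, the asymptotic series of $\mathrm{Ai}$ and $\mathrm{Ai}'$ give, on the boundary of the disc,
$$
2\sqrt\pi\,\Psi e^{-i\lambda g\sigma_3/2}=\xi^{-\sigma_3/4}\Omega\Big[I+\frac{i(\sigma_3+6i\sigma_1)}{36\lambda g}+O(\lambda^{-2})\Big].
$$
The factor $M\Omega^{-1}\xi^{\sigma_3/4}$ is analytic in the disc. We take
$$
M^{\rm loc}=2\sqrt\pi\,M\Omega^{-1}\xi^{\sigma_3/4}\Psi e^{-i\lambda g\sigma_3/2},
$$
and $\sigma_1M^{\rm loc}(-k)\sigma_1$ near $-1$. On the two circles, $M^{\rm loc}M^{-1}=I+\Delta_\pm/\lambda+O(\lambda^{-2})$, where
$$
\Delta_\pm=\frac{i\,[(k\mp6)\sigma_3+i(\pm6k-1)\sigma_1]}{36(k^2-1)^2h(k)} .
\tag{B.4}
$$

Put $R=T(M^{\rm loc})^{-1}$ in the discs and $R=TM^{-1}$ outside. Its jump contour is fixed and compact, and away from the circles the jumps are $I+O(e^{-c'\lambda})$. By small norm theory [21], $R$ exists for large $\lambda$, so $D^0\ne0$. Outside the discs,
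$$
R=I+R_1/\lambda+O(\lambda^{-2}),
$$
where $R_1$ is the sum of the principal parts of $\Delta_\pm$ at $\pm1$. The jumps are analytic, so this holds up to the contour, away from its endpoints and intersections.

At the origin, the first column of $M_+$ is $(1,-1)^T/\sqrt2$ and $iq_+(0)=h(0)$. So (B.3) gives (4.7) for $D^0_\pm$.

### Variation of the determinant

On $|k|=3$ we have $Y=RMe^{i\lambda q\sigma_3/2}$, and $(M^{-1}M')_{11}=0$. Since $R_1$ is traceless,
$$
W=\frac{i\lambda}2q'+\frac1{2\lambda r}\operatorname{tr}\big[R_1'(k\sigma_3-i\sigma_1)\big]+O(\lambda^{-2}).
$$
By (3.2) and the symmetry of $\Lambda$, the first term contributes to (B.2)
$$
\frac{\lambda^2}{2\pi}\int_{-1}^1\dot p'f=-\lambda^2\partial_uE .
$$

In the contribution of the second term we may replace $\dot p$ by $\dot g=r^3\dot h$. The difference in the integrand is analytic outside the circle and $O(k^{-3})$ at infinity. What remains is
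$$
\frac i2\sum_\pm\operatorname*{Res}_{k=\pm1}\,(k^2-1)\,\dot h\,\operatorname{tr}\big[\Delta_\pm'(k\sigma_3-i\sigma_1)\big].
$$
From (B.4),
$$
\operatorname{tr}\big[\Delta_\pm'(k\sigma_3-i\sigma_1)\big]=\frac{i\,[\pm6-3k-(k^2-1)h'/h]}{18(k^2-1)^2h}.
$$
Each endpoint therefore contributes $-\dot h(1)/(24h(1))$. Altogether,
$$
\partial_u\Big(\ln D^0+\lambda^2E+\frac1{12}\ln h(1)\Big)=O(\lambda^{-1}).
\tag{B.5}
$$

### The rest of the contour and the constant

Let $\mathbf t$ be the first column of $T$ in the upper half-plane and the second column in the lower one. It is analytic there and has a finite limit at infinity. It is uniformly bounded on the lines $|\operatorname{Im}k|=\frac12\sin\alpha$. By the maximum principle and Cauchy's estimates, $\mathbf t$ and $\mathbf t'$ are uniformly bounded on $|\operatorname{Im}k|\ge\sin\alpha$.

Put $\hat w(\pm k)=w(k)e^{i\lambda q(k)}$ for $k\in\gamma_1$. Then (B.1) gives
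$$
|\tilde K(k,l)|=\frac{|\hat w(k)\hat w(l)|^{1/2}}{2\pi}\,\frac{|\det[\mathbf t(k),\mathbf t(l)]|}{|k-l|}\le C|\hat w(k)\hat w(l)|^{1/2}.
$$
The Schur complement factorization respects parity. So $D_\pm/D_\pm^0$ is the Fredholm determinant on $\gamma_1$ of the kernel $\tilde K(k,l)\pm\tilde K(k,-l)$. Hadamard's inequality and (4.5) yield
$$
D_\pm=D_\pm^0\big(1+O(\lambda^{-1})\big).
\tag{B.6}
$$
This proves (4.7).

Finally take $u=0$ and $w=e^{i\lambda p_1}$, with $\gamma_1$ the two infinite rays. Then (4.5) holds by (A.2), and $D=F^{(1)}(s)$ with $s=-\lambda^{2/3}/2$. Here $E[p_1]=1/96$ and $h_1=1/3$, so (2.3) is exactly (4.6). By (B.6), formula (4.6) holds for $D^0$ at $u=0$. Integrating (B.5) carries it to $u=1$, and (B.6) transfers it to $D$. ∎
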